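\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsfonts}

\title[Finiteness in the Dominance Hierarchy]{A Short Proof of Finiteness in the Dominance Hierarchy of a Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\unrhd}
\newcommand{\Db}{\overline{D}}

\subjclass[2020]{20F55 (20F10, 20F65)}
\keywords{Coxeter groups, root systems, dominance, elementary roots}

\begin{document}

\begin{abstract}
A root $x$ of a Coxeter group \emph{dominates} a root $y$ if every group element that makes $x$ negative also makes $y$ negative. Let $D_n$ be the set of positive roots that dominate exactly $n$ other positive roots. B.~Brink and R.~B.~Howlett (Math.~Ann.~\textbf{296} (1993)) proved that $D_0$ is finite in finite rank. X.~Fu (J.~Algebra \textbf{366} (2012)) showed that for $n\geq1$ each root in $D_n$ arises from a root of lower level by reflection in a root of $D_0$, and deduced from their theorem that every $D_n$ is finite. We give a short proof of Fu's theorem, with his upper and lower bounds, which assumes no result on dominance, not even the theorem of Brink and Howlett. The reduction to $D_0$ follows from convexity. The finiteness of $D_0$ follows from Dickson's lemma, because the inner products of roots take only finitely many values in any bounded interval.
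\end{abstract}

\maketitle

\section{Background Material}
\label{sec:back}

\begin{definition}\textup{(Krammer \cite{Kr})}
Let $V$ be a real vector space with a symmetric bilinear form $(\,,\,)$. A \emph{root basis} is a non-empty set $\Pi\subseteq V$ with these two properties:
\begin{itemize}
\item[(C1)] each $a\in\Pi$ has $(a,a)=1$, and distinct $a,b\in\Pi$ have $(a,b)\leq-1$ or $(a,b)=-\cos(\pi/m)$ for an integer $m\geq2$;
\item[(C2)] no non-trivial linear combination of elements of $\Pi$ with non-negative coefficients is zero.
\end{itemize}
\end{definition}

Fix a root basis $\Pi$, possibly infinite or linearly dependent. For $x\in V$ with $(x,x)=1$, let $r_x$ be the reflection $v\mapsto v-2(v,x)x$. The reflections $r_a$ with $a\in\Pi$ generate a Coxeter group $W$ of \emph{rank} $\#\Pi$, which preserves the form. We write $\ell$ for its length function. The set of \emph{roots} is $\Phi=W\Pi$, and $r_{wx}=wr_xw^{-1}\in W$ for $w\in W$ and $x\in\Phi$. The set $\Phi^+$ of \emph{positive} roots consists of the roots that are non-negative combinations of $\Pi$, and $\Phi^-=-\Phi^+$ is the set of \emph{negative} roots. Thus a root that is a non-negative combination of positive roots is positive, and likewise for negative roots. Put
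$$N(w)=\{\,x\in\Phi^+\mid wx\in\Phi^-\,\}.$$
The following textbook facts are all that we quote.

\begin{proposition}\textup{(\cite{Ho}; see also \cite[\S\S5.4, 5.6]{Hu})}
\label{pp:basic}
Let $w\in W$ and $a\in\Pi$.
\begin{itemize}
\item[(i)] $\Phi$ is the disjoint union of $\Phi^+$ and $\Phi^-$.
\item[(ii)] $\ell(wr_a)<\ell(w)$ if and only if $wa\in\Phi^-$.
\item[(iii)] $\#N(w)=\ell(w)$. In particular $N(r_a)=\{a\}$. \qed
\end{itemize}
\end{proposition}

The next lemma is also standard; compare \cite[Lemma~1.7]{BH}.

\begin{lemma}
\label{lem:descent}
Suppose that $x\in\Phi^+$ and $a\in\Pi$ are distinct and $(x,a)>0$. Then $\ell(r_{r_ax})<\ell(r_x)$.
\end{lemma}

\begin{proof}
Since $r_ax$ is positive, the root $r_ar_xa=-a-2(x,a)r_ax$ is negative and is not $-a$. Hence $r_xa$ is negative too. Two applications of Proposition~\ref{pp:basic}~(ii) give $\ell(r_ar_xr_a)<\ell(r_ar_x)=\ell(r_xr_a)<\ell(r_x)$.
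\end{proof}

Finally we recall the usual calculation in rank two. For $a,b\in\Phi^+$ put $W_{ab}=\langle r_a,r_b\rangle$ and $\Phi_{ab}=W_{ab}\{a,b\}$, so that $\Phi_{aa}=\{\pm a\}$. Suppose that $(a,b)=-\cos(\pi/m)$ for an integer $m\geq2$, or that $(a,b)\leq-1$, in which case we put $m=\infty$. Then $b\neq\pm a$, so $a$ and $b$ are linearly independent. Define
$$
c_i=\begin{cases}
\sin(i\theta)/\sin\theta&\text{if $m<\infty$, where $\theta=\pi/m$},\\
i&\text{if $(a,b)=-1$},\\
\sinh(i\theta)/\sinh\theta&\text{if $(a,b)=-\cosh\theta$ with $\theta>0$}.
\end{cases}
$$
The identity $c_{i-1}+c_{i+1}=-2(a,b)c_i$ says that $r_a$ interchanges $c_{i-1}a+c_ib$ and $c_{i+1}a+c_ib$, and symmetrically for $r_b$. Therefore
\begin{equation}
\label{eq:rank2}
\Phi_{ab}=\{\,\pm(c_{i+1}a+c_ib),\ \pm(c_ia+c_{i+1}b)\mid 0\leq i<m\,\}.
\end{equation}
Each $c_j$ occurring here is either $0$ or at least $1$. If $m=\infty$, then $c_j\to\infty$, the set $\Phi_{ab}$ is infinite, and the inner products of its elements with $a$ have the form $\pm\cosh(j\theta)$ with $j$ an integer (take $\theta=0$ when $(a,b)=-1$).

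\section{Inner Products of Roots}
\label{sec:values}

It is known that in finite rank the inner products of roots take finitely many values between $-1$ and $1$ \cite[Proposition~4.5.5]{BB}. This is usually deduced from the theorem that every finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup. In this section a direct induction gives the same conclusion for every bounded interval.

Call a set of real numbers \emph{sparse} if it meets each bounded interval in a finite set.

\begin{proposition}
\label{pp:sparse}
Suppose that $\Pi$ is finite. Then $\{\,(x,a)\mid x\in\Phi^+,\ a\in\Pi\,\}$ is sparse.
\end{proposition}

\begin{proof}
Let $B=\{\,|(x,a)|\mid a,b\in\Pi,\ x\in\Phi_{ab}\,\}$. Let $C$ consist of $1$ and the non-zero $c_j$ occurring in \eqref{eq:rank2} for distinct $a,b\in\Pi$. There are finitely many pairs $a,b$, so $B$ and $C$ are sparse, and $C\subseteq[1,\infty)$. Let $\Sigma$ be the set of finite sums of products
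$$\beta\gamma_1\cdots\gamma_k\qquad(k\geq0,\ \beta\in B,\ \gamma_j\in C).$$
Then $\Sigma$ is sparse. Indeed, choose $\varepsilon>0$ such that $B$ misses the interval $(0,\varepsilon)$ and $C$ misses the interval $(1,1+\varepsilon)$. In a sum of value at most $M$, discard the zero terms and the factors $\gamma_j=1$. At most $M/\varepsilon$ terms remain, and each has $(1+\varepsilon)^k\leq M/\varepsilon$, $\beta\leq M$ and $\gamma_j\leq M/\varepsilon$. This leaves finitely many possibilities.

We show by induction on $\ell(r_x)$ that $|(x,a)|\in\Sigma$ for all $x\in\Phi^+$ and $a\in\Pi$. As $(x,x)>0$, some $b\in\Pi$ has $(x,b)>0$ (possibly $b=a$). If $x\in\Phi_{ab}$ then $|(x,a)|\in B\subseteq\Sigma$. Otherwise the orbit $W_{ab}x$ contains neither $a$ nor $b$, so it consists of positive roots. Choose $z=wx$, with $w\in W_{ab}$, so as to minimize $\ell(r_z)$. By Lemma~\ref{lem:descent},
$$(z,a)\leq0,\qquad(z,b)\leq0,\qquad\ell(r_z)\leq\ell(r_{r_bx})<\ell(r_x).$$
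Since $wa\in\Phi_{ab}$, we can write $wa=\pm(pa+qb)$ with $p,q\in C\cup\{0\}$. Then
$$|(x,a)|=|(z,wa)|=p\,|(z,a)|+q\,|(z,b)|,$$
which lies in $\Sigma$ by the inductive hypothesis.
\end{proof}

\section{Finiteness in the Dominance Hierarchy}
\label{sec:dom}

\begin{definition}\textup{(\cite{BH}, \cite{Fu})}
(i)\quad A root $x$ \emph{dominates} a root $y$, written $x\dom y$, if $wy\in\Phi^-$ for every $w\in W$ with $wx\in\Phi^-$.

\noindent(ii)\quad For $x\in\Phi$ put $\Db(x)=\{\,y\in\Phi^+\mid x\dom y\,\}$ and $d(x)=\#\Db(x)$. For $n\geq0$ put
$$D_n=\{\,x\in\Phi^+\mid d(x)=n+1\,\}.$$
Since every root dominates itself, $D_n$ consists of the positive roots that dominate exactly $n$ other positive roots. The roots in $D_0$ are called \emph{elementary}.
\end{definition}

Brink and Howlett proved that $D_0$ is finite in finite rank \cite[Theorem~2.8]{BH}; a textbook account is in \cite[\S4.7]{BB}. Their result is also known as the Parallel Wall Theorem, and Kristof-Tessier \cite{KT} has recently given a geometric proof of it. Fu \cite[Theorem~3.8]{Fu} described $D_n$ in terms of the lower levels. Using the theorem of Brink and Howlett, he concluded that in finite rank every $D_n$ is finite, and he bounded $\#D_n$ from above and below \cite[Corollaries~3.9 and~3.21]{Fu}. According to \cite[\S1]{DH}, the finiteness of $D_n$ was also obtained by Dyer in unpublished work (see \cite{Ed}); we have not seen that argument.

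Below, Fu's theorem is Theorem~\ref{th:main}, the theorem of Brink and Howlett is Theorem~\ref{th:d0}, and Fu's bounds are Corollaries~\ref{cor:upper} and~\ref{cor:lower}. We begin with some formal consequences of the definition.

\begin{lemma}
\label{lem:formal}
Let $x,y,y'\in\Phi$.
\begin{itemize}
\item[(i)] If $x\dom y$, then $-y\dom-x$, and $wx\dom wy$ for all $w\in W$.
\item[(ii)] If $x$ dominates $y$ and $y'$, then it dominates every root that is a non-negative combination of $y$ and $y'$.
\item[(iii)] If $x$ is negative then $\Db(x)=\emptyset$, and if $x$ is positive then $\Db(x)\subseteq N(r_x)$. In particular $d(x)$ is finite, and $\Pi\subseteq D_0$.
\item[(iv)] Dominance is a partial order on $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), take $w=1$ and $w=r_x$ in the definition. In (iv) only antisymmetry needs proof. If $x\dom y\dom x$, then by (i) we may assume that $x\in\Pi$. By (iii), $y$ is positive, and so $y\in\Db(x)=\{x\}$.
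\end{proof}

\begin{lemma}
\label{lem:fold}
Suppose that $x\in\Phi^+$ and $a\in\Db(x)$. Then $d(r_ax)<d(x)$.
\end{lemma}

\begin{proof}
For $z\in\Phi^+$, let $\sigma(z)=r_az$ if $r_az$ is positive, and $\sigma(z)=z$ otherwise. Then $\sigma$ is an involution of $\Phi^+$ fixing $a$.

Let $z\in\Db(r_ax)$, so that $x\dom r_az$. If $r_az$ is negative, then $(z,a)>0$, and by Lemma~\ref{lem:formal}~(ii) the root $x$ also dominates
$$z=r_az+2(z,a)a.$$
In either case $\sigma(z)\in\Db(x)$. Moreover $z\neq a$, since $x$ cannot dominate both $a$ and $-a$. So $\sigma$ embeds $\Db(r_ax)$ in $\Db(x)\setminus\{a\}$.
\end{proof}

\begin{theorem}\textup{(Fu)}
\label{th:main}
For $W$ of any rank and every $n\geq1$,
$$D_n\subseteq\{\,r_ab\mid a\in D_0,\ b\in D_0\cup\dots\cup D_{n-1}\,\}.$$
\end{theorem}

\begin{proof}
Let $x\in D_n$, and let $a$ be minimal under dominance in the finite set $\Db(x)$. Then $a\in D_0$, and so $a\neq x$. Put $b=r_ax$. By Lemma~\ref{lem:formal}~(i) we have $a\dom-b$. As $a$ is elementary and $-b\neq a$, the root $-b$ is negative. Thus $b$ is positive, $x=r_ab$, and $d(b)<d(x)$ by Lemma~\ref{lem:fold}.
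\end{proof}

To show that $D_0$ is finite we need one direction of the dominance criterion of \cite[Lemma~2.3]{BH}. We include the standard argument.

\begin{lemma}
\label{lem:one}
Suppose that $x,y\in\Phi$ and $(x,y)\geq1$. Then $x\dom y$ or $y\dom x$.
\end{lemma}

\begin{proof}
Otherwise there are $u,v\in W$ such that $ux$ and $vy$ are negative while $uy$ and $vx$ are positive. Then $a=vx$ and $b=-vy$ lie in $N(uv^{-1})$, and $(a,b)\leq-1$. By \eqref{eq:rank2}, infinitely many roots are non-negative combinations of $a$ and $b$. All of them lie in the finite set $N(uv^{-1})$, a contradiction.
\end{proof}

\begin{theorem}\textup{(Brink and Howlett)}
\label{th:d0}
If $\Pi$ is finite, then so is $D_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one}, distinct elementary roots have inner product less than $1$. In particular $(x,a)\leq1$ for all $x\in D_0$ and $a\in\Pi$.

Suppose that $x_1,x_2,\ldots$ is an infinite sequence of distinct elementary roots. For each $a\in\Pi$, the numbers $(x_i,a)$ are bounded above and lie in a sparse set, by Proposition~\ref{pp:sparse}. So they either take some value infinitely often or tend to $-\infty$, and in both cases they have a non-increasing subsequence. Passing to a subsequence once for each $a\in\Pi$, we obtain distinct $x,y\in D_0$ with
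$$(y,a)\leq(x,a)\quad\text{for all }a\in\Pi.$$
But $y$ is a non-negative combination of $\Pi$, so $1=(y,y)\leq(x,y)$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:upper}
Suppose that $\Pi$ is finite, and put $e=\#D_0$. Then every $D_n$ is finite, and for $n\geq1$,
$$\#D_n\leq\sum_{k=1}^ne(e-1)^k\leq e^{n+1}-e^n.$$
\end{corollary}

\begin{proof}
Let $x\in D_n$. Repeated use of Theorem~\ref{th:main} gives positive roots $x_0,x_1,\ldots,x_k=x$, where $1\leq k\leq n$, on which $d$ is strictly increasing, and roots $a_0,\ldots,a_k\in D_0$ with $x_0=a_0$ and $x_i=r_{a_i}x_{i-1}$. We have $a_1\neq a_0$ because $x_1$ is positive, and $a_i\neq a_{i-1}$ for $i\geq2$ because $x_i\neq x_{i-2}$. For each $k$ there are at most $e(e-1)^k$ such sequences $a_0,\ldots,a_k$, and the sequence determines $x$. This proves the first inequality. The second holds because $\sum_{j=0}^{n-1}(e-1)^j\leq e^{n-1}$, by the binomial theorem.
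\end{proof}

\begin{corollary}
\label{cor:lower}
Suppose that $\Pi$ is finite and $W$ is infinite. Then $D_n\neq\emptyset$ for every $n\geq0$.
\end{corollary}

\begin{proof}
The length function is unbounded, so $\Phi^+$ is infinite by Proposition~\ref{pp:basic}~(iii). Hence $d$ is unbounded, by Corollary~\ref{cor:upper}. For $a\in\Pi$ and $x\in\Phi$, the reflection $r_a$ maps $\Db(r_ax)\setminus\{a\}$ into $\Db(x)$, so $d(r_ax)\leq d(x)+1$. Every root is reached by such reflections from a root in $\Pi$, where $d=1$. Therefore $d$ takes every positive integer value, and it does so on $\Phi^+$ because it vanishes on $\Phi^-$.
\end{proof}

\begin{remark}
We indicate what has been saved in comparison with the earlier proofs.

(i)\quad The proof of Theorem~\ref{th:main} in \cite{Fu} uses both directions of the criterion that two roots are comparable exactly when their inner product is at least $1$. It converts dominance into inequalities, converts back, and then excludes dominance in the wrong direction. Here Lemma~\ref{lem:formal}~(ii) replaces these steps, and the theorem needs neither direction of the criterion.

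(ii)\quad The proof of Theorem~\ref{th:d0} in \cite{BH} and \cite{BB} bounds the length of a chain of elementary roots in the poset of roots graded by depth. It needs the conjugacy theorem for finite subgroups, the fact that $D_0$ is closed downwards in this poset, and the persistence of an inequality $(x,a)\leq-1$ along such a chain. These serve to produce two roots with \emph{equal} inner products against the support of their difference. Asking only for \emph{inequalities} makes the chain and its properties unnecessary, and the induction of Section~\ref{sec:values} takes the place of the conjugacy theorem.

(iii)\quad The proof of Theorem~\ref{th:d0} in \cite{KT}, which applies to more general complexes, uses the CAT(0) metric, the bipodality theorem of \cite{DH}, and a bound on the number of pairwise intersecting walls. None of these is needed here.
\end{remark}

\section{Acknowledgments}
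Several ideas above come from earlier work. Reflecting in a minimal dominated root is Fu's strategy. The argument that the reflected root is positive is his \cite[Lemma~3.3]{Fu}, and the two cases defining $\sigma$ appear in his proof of \cite[Theorem~3.8]{Fu}. Comparing elementary roots through their inner products with $\Pi$ is the idea of Brink and Howlett. The extraction of subsequences in Theorem~\ref{th:d0} is the usual proof of Dickson's lemma \cite{Di}. The reduction to rank two in Proposition~\ref{pp:sparse} is modelled on the classical proof that every root is positive or negative \cite[\S5.4]{Hu}. Related restrictions on the coefficients of roots are due to Brink \cite{Br}, and lowest roots of dihedral orbits are used by Casselman \cite{Ca}. What this paper contributes is the convexity argument in Lemma~\ref{lem:fold}, and the proof of Theorem~\ref{th:d0} by way of Proposition~\ref{pp:sparse}.

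\end{document}
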